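\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\icg}{\mathsf{ICG}}
\newcommand{\graphs}{\mathsf{graphs}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\hkrv}{\widehat{\mathfrak{krv}}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{lie}}
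\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title{Truncated pentagon equations and the loop filtration of the Kashiwara-Vergne Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Felder used graphs with at most $k$ loops to define a descending sequence of subspaces $\widehat{\mathfrak{krv}}_2^{(k)}$ of the Kashiwara-Vergne Lie algebra, with intersection $\mathfrak{grt}_1\oplus\mathbb{K}t$. We prove that the $k$-th term is already equal to $\mathfrak{grt}_1\oplus\mathbb{K}t$ in every weight up to $4k+4$. In all weights, we show that it is cut out by Drinfeld's pentagon equation, taken to order $k$ in a single chord. The conjecture that the sequence is constant remains open.
\end{abstract}

\maketitle

\section*{Introduction}

A. Alekseev and C. Torossian \cite{AT} embedded the Grothendieck-Teichm\"uller Lie algebra $\grt_1$ into the Kashiwara-Vergne Lie algebra $\hkrv_2$, a subalgebra of the Lie algebra $\sder_2$ of special derivations. They conjectured that
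\begin{equation}\label{eq:AT}
\hkrv_2=\grt_1\oplus\K t,
\end{equation}
where $t$ has weight one. M. Felder \cite{Felder} divided this problem into infinitely many steps by means of the complexes $\icg(n)$ of internally connected graphs of P. \v Severa and T. Willwacher \cite{SW}. He defined $\hkrv_2^{(k)}\subset\sder_2$ as the space of tree parts of those $X\in\icg(2)$ of degree zero for which
\begin{equation}\label{eq:TOP}
dX=\delta Y \mod k+1\text{ internal loops}
\end{equation}
with some $Y\in\icg(1)$. His main theorem states that
\begin{equation*}
\hkrv_2=\hkrv_2^{(1)}\supset\hkrv_2^{(2)}\supset\hkrv_2^{(3)}\supset\cdots
\end{equation*}
is a sequence of Lie algebras with intersection $\grt_1\oplus\K t$. Thus \eqref{eq:AT} holds if and only if the sequence is constant.

Both ends of the sequence are now better understood. F. Naef and T. Willwacher \cite{NW} verified \eqref{eq:AT} by computer up to weight $29$. F. Brown \cite{Brown} proved that $\grt_1$ contains a free Lie algebra on generators $\sigma_3,\sigma_5,\dots$, and OpenAI \cite{OpenAI} recently proved that this is all of $\grt_1$; see also \cite{W,ES,Hirose}. The latter proofs start from the full pentagon equation, so they do not say how many loops are needed in \eqref{eq:TOP} to reach $\grt_1$ in a given weight $N$. The argument in \cite{Felder} takes $k=N$.

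To state our answer, let $\frakt_4$ be the Drinfeld-Kohno Lie algebra, let $\frakc_{23}$ be the ideal generated by $t_{23}$, and let $\frakc_{23}=\frakc_{23}^1\supset\frakc_{23}^2\supset\cdots$ be the lower central series of this ideal. We say that a Lie polynomial $\psi(x,y)$ \emph{solves the pentagon equation to order $k$} if
\begin{equation}\label{eq:pentagon}
\psi(t_{23},t_{34})-\psi(t_{13}+t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})-\psi(t_{12},t_{23}+t_{24})+\psi(t_{12},t_{23})\in\frakc_{23}^{k+1}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\geq 1$ the following holds.
\begin{enumerate}
\item In all weights $N\leq 4k+4$, we have $\hkrv_2^{(k)}=\grt_1\oplus\K t$.
\item A special derivation $(a,b)\in\sder_2$ of any weight $N\geq2$ lies in $\hkrv_2^{(k)}$ if and only if $\psi=b-a$ solves the pentagon equation to order $k$.
\item The space $\hkrv_2^{(k)}$ is a Lie subalgebra of $\sder_2$. Its part of weight at least two is stable under the permutations of $x$, $y$ and $z=-x-y$.
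\end{enumerate}
\end{theorem}

In weight $N\geq5$, the sequence is therefore constant from $k=\lceil N/4\rceil-1$ on. Part (1) reaches beyond the computations of \cite{NW} for every $k\geq7$, and it uses no machine computation. We also show that the version of the sequence with $Y=0$ is obtained from $\hkrv_2^{(k)}$ by imposing depth greater than $k$ (Corollary \ref{cor:depth}). We do not prove \eqref{eq:AT}. Remark \ref{rem:end} explains where the argument stops.

Part (2) comes from treating one external vertex as if it were internal, which trades loops for edges at that vertex. Its case $k=1$ is closely related to Y. Kuno's emergent pentagon equation for the symmetric part of $\hkrv_2$ \cite{Kuno}, and to results of M. Howarth and M. Ren \cite{HR} and of H. Kawamura and T. Maesaka \cite{KM}. The link between the full pentagon equation and the coboundary of a special derivation goes back to \cite{AT,AET}. The first assertion of (3) is due to Felder, and we give a short new proof. For (1), we follow the reduction modulo two introduced in \cite{OpenAI}, in the forms given to it by T. Willwacher \cite{W} and by B. Enriquez and L. Schneps \cite{ES}. Truncating the pentagon equation leaves an error term in their argument. We control it by running the argument at $x$, $y$ and $z$ simultaneously, which is made possible by (3).

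\section{Preliminaries: Derivations, braids and graphs}

The ground field $\K$ has characteristic zero. All spaces below are defined over $\mathbb{Q}$ and have finite-dimensional weight components, and we work in one weight at a time. A polynomial has \emph{order} at least $m$ in a letter if each of its monomials contains that letter at least $m$ times.

\subsection{Special derivations}
Let $\lie_n$ be the free Lie algebra on $x_1,\dots,x_n$. An element of $\sder_n$ of weight $N$ is a tuple $u=(u_1,\dots,u_n)$ of Lie polynomials of degree $N$ with $\sum_i[x_i,u_i]=0$, where $u_i$ is taken modulo $\K x_i$. It acts on $\lie_n$ by $x_i\mapsto[x_i,u_i]$, and the bracket is
\begin{equation*}
[u,v]_i=u(v_i)-v(u_i)+[u_i,v_i].
\end{equation*}
The \emph{degree of $u$ in $x_j$} is that of the associative polynomial $F_u=\sum_ix_iu_i$. Let $\md_j^m\subset\sder_n$ be spanned by the elements of degree at least $m$ in $x_j$. So $u\in\md_j^m$ if $u_j$ has order at least $m-1$ in $x_j$ and the other $u_i$ have order at least $m$.

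\begin{lemma}\label{lem:cyclic}
The polynomial $F_u$ is invariant under cyclic rotation of words. In particular, if $u\neq0$ is homogeneous of positive degree in $x_j$, then $u_j\neq0$. Each $\md_j^m$ is an ideal of $\sder_n$.
\end{lemma}

\begin{proof}
Rotation sends $\sum x_iu_i$ to $\sum u_ix_i$, and these are equal. A word containing $x_j$ can be rotated so as to begin with $x_j$. For the last claim, note that no special derivation lowers the order in $x_j$, and that $u\in\md_j^m$ takes values of order at least $m$. Now use the formula for the bracket.
\end{proof}

For $n=2$ we write $x,y$ for the generators, $z=-x-y$ and $u=(a,b)$. The space $\sder_2$ is spanned by the central element $t=(y,x)$ in weight one, and it vanishes in weight two. The \emph{depth} of $u$ is the order of $b$ in $y$. We shall use the following Lie algebra morphisms $\sder_2\to\sder_3$ from \cite{AT}:
\begin{align*}
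u^{1,2}&=(a,b,0)(x_1,x_2),& u^{12,3}&=(a,a,b)(x_1+x_2,x_3),\\
u^{2,3}&=(0,a,b)(x_2,x_3),& u^{1,23}&=(a,b,b)(x_1,x_2+x_3).
\end{align*}
They satisfy $[u^{1,2},v^{12,3}]=[u^{2,3},v^{1,23}]=0$. Set $\delta u=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2}$.

In weight at least two, $(a,b)$ may be viewed as the triple $(a_x,a_y,a_z)=(a,b,0)$, taken modulo adding the same Lie polynomial to all entries, subject to
\begin{equation}\label{eq:special}
[x,a_x]+[y,a_y]+[z,a_z]=0.
\end{equation}
The group $S_3$ acts by permuting letters and entries simultaneously. For distinct $\ell,\ell'\in\{x,y,z\}$ define a Lie polynomial $\psi_{\ell\ell'}$ in two variables by
\begin{equation*}
\psi_{\ell\ell'}(\ell,\ell')=a_{\ell'}-a_\ell.
\end{equation*}
These six polynomials are permuted when $S_3$ acts on $u$. For instance, $\psi_{xy}=b-a$ and $\psi_{zy}(z,y)=b(x,y)$. We identify $\grt_1$ with its image under the embedding $\psi\mapsto(\psi(z,x),\psi(z,y))$ of \cite{AT}. By the antisymmetry and hexagon equations, all six polynomials of such an element are equal to $\psi$. Hence $S_3$ fixes $\grt_1$ pointwise.

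\subsection{The Drinfeld-Kohno Lie algebra}
The Lie algebra $\frakt_n$ has generators $t_{ij}=t_{ji}$ and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The sum of all generators is central. Label the strands of $\frakt_{n+1}$ by $0,\dots,n$ and put $x_i=t_{0i}$. It is well known that $\frakt_{n+1}=\lie_n\rtimes\frakt_n$, where $\lie_n$ is the kernel of forgetting strand $0$.

For $\xi\in\frakt_n$, let $\xi^{0i}$ be obtained by replacing each $t_{il}$ with $t_{il}+t_{0l}$. It commutes with $x_i$, so $\ad_\xi$ acts on $\lie_n$ as the special derivation with components
\begin{equation}\label{eq:components}
\xi_i=\xi^{0i}-\xi.
\end{equation}
This is the standard embedding $\frakt_n\subset\sder_n$. It also shows that the ideal of $\lie_n$ generated by $x_i$ is an ideal of $\frakt_{n+1}$. Writing $\frakc_{ij}^m$ for the lower central series of the ideal generated by $t_{ij}$, we conclude that $\frakc_{0i}^m$ consists of the elements of $\lie_n$ of order at least $m$ in $x_i$.

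For a Lie polynomial $\psi(x,y)$ of weight at least two, write $\psi_{I,J,K}=\psi(t_{IJ},t_{JK})$, where $t_{IJ}=\sum_{i\in I,j\in J}t_{ij}$. The expression in \eqref{eq:pentagon} is then
\begin{equation*}
P_\psi(1,2,3,4)=\psi_{2,3,4}-\psi_{12,3,4}+\psi_{1,23,4}-\psi_{1,2,34}+\psi_{1,2,3}.
\end{equation*}
It vanishes when any one of the four strands is forgotten.

In weight at least two, $\frakt_2$ vanishes, and every element of $\frakt_3$ is of the form $\phi_{1,2,3}$ for a unique $\phi$. Modulo $\frakc_{02}$, the elements $x_1,x_3$ commute with $t_{12},t_{23}$. Therefore \eqref{eq:components} gives
\begin{equation}\label{eq:linear}
(\phi_{1,2,3})_2\big|_{x_2=0}=\phi(x_1,x_3).
\end{equation}
By symmetry, $\frakt_n\cap\md_j^2=0$ for $n\leq3$ and all $j$.

\subsection{Internally connected graphs}
Consider graphs without simple loops, with external vertices $1,\dots,n$ and unlabeled internal vertices. Each internal vertex is at least trivalent and is joined by a path to an external one. The edges are ordered, and permuting them multiplies a graph by the sign of the permutation. In particular, graphs with a double edge vanish. These graphs span M. Kontsevich's complex $\graphs(n)$. Its differential $d$ splits a vertex into two vertices joined by an edge, the new vertex being internal.

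The subcomplex $\icg(n)$ is spanned by the graphs which are non-empty and connected after the external vertices are cut off. The degree and the weight of such a graph are
\begin{equation*}
1-\#\text{edges}+2\,\#\text{internal vertices}\qquad\text{and}\qquad\#\text{edges}-\#\text{internal vertices}.
\end{equation*}
A \emph{leg} is a half-edge at an external vertex. The number of \emph{loops} is the first Betti number after the external vertices are cut off. A graph with $g$ loops and $h$ legs has weight $g+h-1$.

Let $\mf^g$ be the subcomplex spanned by the graphs with at least $g$ loops. The differential $d_0$ of $\gr^g\icg(n)=\mf^g/\mf^{g+1}$ splits internal vertices only. Let $C_{g,h}\subset\gr^g\icg(h)$ be the direct summand in which all external vertices are univalent. Labeling each leg at the vertex $i$ by $x_i$, we have
\begin{equation}\label{eq:schur}
\gr^g\icg(n)=\bigoplus_{h\geq1}C_{g,h}\otimes_{S_h}(\K x_1\oplus\dots\oplus\K x_n)^{\otimes h}.
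\end{equation}
We may thus substitute linear forms for the $x_i$. In this notation
\begin{align*}
\delta Y&=Y(x_2)-Y(x_1+x_2)+Y(x_1),\\
\delta X&=X(x_2,x_3)-X(x_1+x_2,x_3)+X(x_1,x_2+x_3)-X(x_1,x_2).
\end{align*}
The maps $\delta$ commute with $d$, and $\delta^2=0$.

\begin{theorem}[\cite{SW}]\label{thm:SW}
The cohomology of $(\icg(n),d)$ is $\frakt_n$, and that of $(\gr^0\icg(n),d_0)$ is $\sder_n$. Both are concentrated in degree zero, and taking the tree part induces the embedding $\frakt_n\subset\sder_n$.
\end{theorem}

We write $[X]\in\sder_n$ for the class of the tree part of an element $X$ of degree zero. Its $i$-th component is found by choosing a leg at the vertex $i$ as a root in all possible ways. This identification respects $\delta$ and permutations of the external vertices, and the degree in $x_j$ is the number of legs at $j$.

\begin{definition}[\cite{Felder}]
For $k\geq0$, the space $\hkrv_2^{(k)}$ consists of all $[X]$, where $X\in\icg(2)$ has degree zero and $dX-\delta Y\in\mf^{k+1}$ for some $Y\in\icg(1)$. The subspace $\krv_2^{(k)}$ is defined by requiring $Y=0$.
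\end{definition}

For $k=0$ both spaces equal $\sder_2$. We recall from \cite{Felder} that $\grt_1\oplus\K t\subset\hkrv_2^{(k)}$ for all $k$. The differential preserves the set of external vertices which carry legs, every graph in $\delta Y$ has legs at both vertices, and $\sder_1=0$. So we can and will assume that \emph{every graph in $X$ has legs at both external vertices}. Every graph in $\delta X$ then has legs at all three.

\section{Internally connected graphs with a distinguished vertex}

\subsection{A second filtration}
Fix an external vertex $j$, and let $J\subset\icg(n)$ be the direct summand spanned by the graphs with at least one leg at $j$. For such a graph set
\begin{equation*}
\lambda=\#\text{loops}+\#\text{legs at }j-1=\text{weight}-\#\text{legs not at }j.
\end{equation*}
Let $d'$ be the part of $d$ which splits an internal vertex or the vertex $j$. It preserves $\lambda$, while the rest of $d$ increases $\lambda$. Denote by $J^l$ and $J^{\geq l}$ the spans of the graphs with $\lambda=l$ and $\lambda\geq l$. The next lemma adapts the standard computation of the cohomology of $\graphs(n)$, see \cite{LV,SW}.

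\begin{lemma}\label{lem:acyclic}
For $l\geq1$, the complexes $(J^l,d')$ and $(J^{\geq l},d)$ are acyclic.
\end{lemma}

\begin{proof}
Let $\mathcal{G}=\bigoplus_{p\geq1}S^p(J[1])\subset\graphs(n)$ be spanned by the non-empty graphs all of whose internally connected components have a leg at $j$. The second formula for $\lambda$ defines a decomposition of $(\mathcal{G},d')$ into subcomplexes $\mathcal{G}^l$.

Write $\mathcal{G}^l=\mathcal{G}^l_1\oplus\mathcal{G}^l_{\geq2}$ according to the valence of $j$. The first summand is a subcomplex. The component $\mathcal{G}^l_{\geq2}\to\mathcal{G}^l_1$ of $d'$ moves all edges at $j$ to a new internal vertex. For $l\geq1$, the unique edge at $j$ of a graph in $\mathcal{G}^l_1$ ends at an internal vertex, and contracting this edge gives an inverse map. Hence $\mathcal{G}^l$ is acyclic for $l\geq1$.

Now filter $\mathcal{G}^l$ by the number $p$ of components and argue by induction on the weight. A graded piece with $p\geq2$ is a direct summand of a sum of tensor products, each of which has a factor $J^{l'}$ with $l'\geq1$ and of smaller weight. Such a piece is acyclic. So the remaining piece $J^l$ is acyclic as well. The claim for $J^{\geq l}$ follows, since $\lambda$ is bounded in each weight.
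\end{proof}

\begin{lemma}\label{lem:vanishing}
For $g\geq1$, the complex $(\gr^g\icg(n),d_0)$ has no cohomology in degrees $\leq0$.
\end{lemma}

\begin{proof}
We use induction on $g$. The graphs with one leg at $j$ span a subcomplex of $J^g$ on which $d'=d_0$. The quotient is filtered by the number of loops, and its graded pieces are direct summands of complexes $\gr^{g'}\icg(n)$ with $g'<g$. By Theorem \ref{thm:SW} and the induction hypothesis, the quotient has no cohomology in negative degrees. By Lemma \ref{lem:acyclic}, the subcomplex has none in degrees $\leq0$. For $n=h$ it contains $C_{g,h}$ as a direct summand, and we conclude by \eqref{eq:schur}.
\end{proof}

\subsection{Trading loops for legs}

\begin{proposition}\label{prop:trade}
Let $n\in\{2,3\}$ and $k\geq1$. Suppose that $Z\in J$ has degree zero and $dZ\in\mf^k$.
\begin{enumerate}[label=(\alph*)]
\item We have $[Z]\in\frakt_n+\md_j^{k+1}$.
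\item If $[Z]\in\frakt_n+\md_j^{k+2}$, then the part of $dZ$ with exactly $k$ loops and exactly one leg at $j$ is $d_0$-exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $dZ\in J^{\geq k}$, Lemma \ref{lem:acyclic} gives $W\in J^{\geq k}$ of degree zero with $dW=dZ$. Then $[Z-W]\in\frakt_n$ by Theorem \ref{thm:SW}. The trees in $W$ have at least $k+1$ legs at $j$, which proves (a).

Under the assumption of (b), we have $[W]\in\md_j^{k+2}$, because $\frakt_n\cap\md_j^2=0$. Let $W'$ be the component of $W$ in $J^k$. Its tree part is then $d_0$-exact, and $\Theta=d'W'$ is the part of $dZ$ named in (b). Suppose that the lowest number of loops occurring in $W'$ is $g<k$. As $\Theta$ has $k$ loops, the $g$-loop part of $W'$ is $d_0$-closed. It equals $d_0V$ for some $V\in J^k$ with $g$ loops. For $g=0$ we have just seen this, and for $g\geq1$ it follows from Lemma \ref{lem:vanishing}. Replacing $W'$ with $W'-d'V$ raises $g$ and leaves $\Theta$ unchanged. Eventually all graphs in $W'$ have $k$ loops, hence one leg at $j$, and $\Theta=d_0W'$.
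\end{proof}

\section{The Kashiwara-Vergne Lie algebra}

Unless stated otherwise, $u=(a,b)\in\sder_2$ is now homogeneous of weight $N\geq3$, and $\psi=b-a$.

\subsection{The truncated pentagon equation}
Part (2) of Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:pentagon}
Put $G=\delta u-\psi_{1,2,3}\in\sder_3$. For $k\geq1$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $u\in\hkrv_2^{(k)}$,
\item $\delta u\in\frakt_3+\md_2^{k+2}$,
\item $G\in\md_2^{k+2}$,
\item $\psi$ solves the pentagon equation to order $k$.
\end{enumerate}
\end{theorem}

We need one more lemma. Let $\theta\in H^1(\gr^k\icg(2))$ be a class with $h$ legs, at least one at each external vertex. By \eqref{eq:schur} it has a unique expression
\begin{equation}\label{eq:theta}
\theta=\sum_{p=1}^{h-1}\binom{h}{p}\,\vartheta_p\otimes x_1^{\otimes p}x_2^{\otimes(h-p)},\qquad\vartheta_p\in H^1(C_{k,h})^{S_p\times S_{h-p}}.
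\end{equation}

\begin{lemma}\label{lem:theta}
If the part of $\delta\theta$ which is linear in $x_2$ vanishes, then $\vartheta_1=\dots=\vartheta_{h-1}$.
\end{lemma}

\begin{proof}
For $p,q\geq1$ with $p+q=h-1$, the component of $\delta\theta$ of multidegree $(p,1,q)$ is
\begin{equation*}
\frac{h!}{p!\,q!}\,(\vartheta_p-\vartheta_{p+1})\otimes x_1^{\otimes p}x_2x_3^{\otimes q}.
\end{equation*}
It lies in a space of $(S_p\times S_q)$-coinvariants, and $\vartheta_p-\vartheta_{p+1}$ is invariant under this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pentagon}]
(i)$\Rightarrow$(ii). If $dX-\delta Y\in\mf^{k+1}$, then $d\delta X\in\mf^{k+1}$. Proposition \ref{prop:trade}(a) gives
\begin{equation}\label{eq:allj}
\delta u\in\frakt_3+\md_j^{k+2}\qquad\text{for }j=1,2,3.
\end{equation}

(ii)$\Rightarrow$(i). By induction on $k$, there are $X$ and $Y$ with $[X]=u$ and $dX-\delta Y\in\mf^k$. Let $\Theta$ be the $k$-loop part of $dX-\delta Y$. Its graphs have $h=N+1-k$ legs, at least one at each vertex. If $h\leq1$, then $\Theta=0$ and we are done, so let $h\geq2$.

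For $\eta\in\icg(1)$ with $h$ legs we have $(\delta\eta)(x,x)=(2-2^h)\eta(x)$. By changing the $k$-loop part of $Y$ we can therefore arrange that $\Theta(x,x)=0$. From $d(dX-\delta Y)=-\delta dY$ we see that $d_0\Theta=\delta\eta$ for some $\eta$ with $h$ legs. Setting $x_1=x_2$ shows that $\eta=0$. So $\Theta$ defines a class $\theta$ as in \eqref{eq:theta}.

Suppose first that $h\geq3$. We have $d\delta X\in\mf^k$, with $k$-loop part $\delta\Theta$. By Proposition \ref{prop:trade}(b) and Lemma \ref{lem:theta}, all $\vartheta_p$ are equal. Their common value $\vartheta$ is invariant under $S_1\times S_{h-1}$ and $S_{h-1}\times S_1$, hence under $S_h$. Now $0=\theta(x,x)=(2^h-2)\vartheta\otimes x^{\otimes h}$ gives $\theta=0$. Write $\Theta=d_0V$ with $V$ of loop order $k$. Then $(X-V,Y)$ solves \eqref{eq:TOP}, and $[X-V]=u$.

If $h=2$, both external vertices of $\Theta$ are univalent, so $d\Theta=d_0\Theta=0$. By Theorem \ref{thm:SW}, $\Theta=dV$ for some $V$ with legs at both vertices. Proposition \ref{prop:trade}(a) shows that $[V]\in\md_1^{k+1}\cap\md_2^{k+1}$. A tree of weight $N$ has only $k+2<2k+2$ legs, so $[V]=0$. Again $(X-V,Y)$ is the required pair.

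(ii)$\Leftrightarrow$(iii). We have
\begin{equation}\label{eq:second}
(\delta u)_2=a(x_2,x_3)-a(x_1+x_2,x_3)+b(x_1,x_2+x_3)-b(x_1,x_2),
\end{equation}
which becomes $\psi(x_1,x_3)$ at $x_2=0$. By \eqref{eq:linear}, the only element of $\frakt_3$ which can be congruent to $\delta u$ modulo $\md_2^2$ is $\psi_{1,2,3}$.

(iii)$\Leftrightarrow$(iv). Using \eqref{eq:components}, we compute
\begin{align*}
G_3-G_2&=\psi(x_2,x_3)-\psi(x_1+x_2,x_3)+b(x_1,x_2)-\psi_{1,2,03}+\psi_{1,20,3}\\
&=P_\psi(1,2,0,3)+\pi,
\end{align*}
where $\pi=b(x_1,x_2)-\psi_{1,2,0}=b(x_1,x_2)-\psi(-x_1-x_2,x_2)$. The polynomial $\pi$ does not involve $x_3$, whereas $P_\psi(1,2,0,3)\in\lie_3$ vanishes at $x_3=0$. If (iii) holds, then $G_3-G_2$ has order at least $k+1$ in $x_2$, and hence so does $P_\psi(1,2,0,3)$. This is (iv).

Conversely, assume (iv) and $G\neq0$. Let $G'$ be the component of $G$ of lowest degree $m$ in $x_2$. Since $G_1$ and $G_3$ vanish at $x_2=0$, we have $m\geq1$. The part of $G_3-G_2$ of degree $m-1$ in $x_2$ is $-G'_2$. If $m\leq k+1$, it comes from $\pi$ alone and does not involve $x_3$. But $G_2$ vanishes at $x_3=0$, by \eqref{eq:components} and \eqref{eq:second}. Thus $G'_2=0$, contradicting Lemma \ref{lem:cyclic}. So $m\geq k+2$.
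\end{proof}

The same method relates the loop filtration to the depth filtration. For depth two, compare \cite{Felder2}.

\begin{corollary}\label{cor:depth}
In weight $N\geq3$, the space $\krv_2^{(k)}$ consists of the elements of $\hkrv_2^{(k)}$ of depth at least $k+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cyclic}, the depth condition means that $u\in\md_2^{k+2}$. It holds on $\krv_2^{(k)}$ by Proposition \ref{prop:trade}(a). Conversely, let $u\in\hkrv_2^{(k)}\cap\md_2^{k+2}$ with $k\geq1$. By induction, $u=[X]$ with $dX\in\mf^k$. Let $\theta$ be the class of the $k$-loop part of $dX$. Proposition \ref{prop:trade}(b) for $\delta X$ and Lemma \ref{lem:theta} show that all $\vartheta_p$ are equal. Proposition \ref{prop:trade}(b) for $X$ shows that $\vartheta_{h-1}=0$. So $\theta=0$, and a correction of $X$ in loop order $k$ achieves $dX\in\mf^{k+1}$.
\end{proof}

\subsection{The bracket and the symmetries}
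The next two propositions give part (3) of Theorem \ref{thm:main}.

\begin{proposition}[\cite{Felder}]\label{prop:lie}
The space $\hkrv_2^{(k)}$ is a Lie subalgebra of $\sder_2$.
\end{proposition}

\begin{proof}
As $t$ is central, we need only consider weights at least three. By Lemma \ref{lem:cyclic}, $\mathfrak{s}=\frakt_3+\md_2^{k+2}$ is a Lie subalgebra of $\sder_3$. The maps $\alpha u=u^{1,23}+u^{2,3}$ and $\beta u=u^{12,3}+u^{1,2}$ are Lie algebra morphisms, and $\delta=\alpha-\beta$. The element $\alpha u$ commutes with $t_{23}$ and with $t_{12}+t_{13}+t_{23}$, while $[\alpha u,t_{12}]=[\delta u,t_{12}]$. So if $\delta u\in\mathfrak{s}$, then $\alpha u$ normalizes $\mathfrak{s}$, and so does $\beta u$. If also $\delta v\in\mathfrak{s}$, then
\begin{equation*}
\delta[u,v]=[\alpha u,\delta v]+[\delta u,\beta v]\in\mathfrak{s}.
\end{equation*}
We conclude by Theorem \ref{thm:pentagon}.
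\end{proof}

\begin{remark}
The proof in \cite{Felder} first replaces $Y$ with an element coming from a cocycle in Kontsevich's graph complex. That step applies $H^1(\icg(1))=0$ to an element which is closed only modulo $k+1$ loops, and we were not able to justify it. We make no use of it.
\end{remark}

\begin{proposition}\label{prop:S3}
In weight $N\geq3$, the space $\hkrv_2^{(k)}$ is stable under $S_3$. In particular, all six polynomials $\psi_{\ell\ell'}$ of an element $u\in\hkrv_2^{(k)}$ solve the pentagon equation to order $k$.
\end{proposition}

\begin{proof}
Exchanging the two external vertices shows stability under $(xy)$. By Theorem \ref{thm:pentagon}, it remains to prove that $\phi=\psi_{zy}$ solves the pentagon equation to order $k$. Take $j=3$ in \eqref{eq:allj} and look at the third component. For some Lie polynomial $\varphi$ we find
\begin{equation}\label{eq:third}
b(x_2,x_3)-b(x_1+x_2,x_3)+b(x_1,x_2+x_3)-\varphi_{1,2,03}+\varphi_{1,2,3}\in\frakc_{03}^{k+1}.
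\end{equation}
Let $\tau$ be the involution of $\frakt_4$ which exchanges strand $1$ with the point at infinity. It fixes $t_{02},t_{03},t_{23}$ and sends $t_{1i}$ to $-\sum_{l\neq i}t_{il}$. It therefore preserves $\frakc_{03}^{k+1}$. If $c$ is the sum of all six generators, then
\begin{equation*}
\tau(t_{12})=(t_{01}+t_{13})+(t_{03}-c)=(t_{03}+t_{13})+(t_{01}-c).
\end{equation*}
Dropping a summand which commutes with both arguments, we get $\tau\varphi_{1,2,03}=\varphi_{1,03,2}$ and $\tau\varphi_{1,2,3}=\varphi_{10,3,2}$. Since $b(p,q)=\phi(-p-q,q)$ and $\tau x_1=-x_1-x_2-x_3$, applying $\tau$ to \eqref{eq:third} yields
\begin{equation*}
b(x_2,x_3)-\phi_{1,0,3}+\phi_{1,0,32}-\varphi_{1,03,2}+\varphi_{10,3,2}\in\frakc_{03}^{k+1}.
\end{equation*}
Forgetting strand $3$ shows that $\varphi=\phi$. The left hand side is thus $b(x_2,x_3)+\phi_{0,3,2}-P_\phi(1,0,3,2)$. Forgetting strand $1$ shows that $b(x_2,x_3)+\phi_{0,3,2}\in\frakc_{03}^{k+1}$. Hence $P_\phi(1,0,3,2)\in\frakc_{03}^{k+1}$.
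\end{proof}

\subsection{The terms of lowest depth}
Let $u\neq0$ have depth $e$, and let $\bar b$ be the part of $b$ of degree $e$ in $y$. From $[x,a]=-[y,b]$ we see that $a$ has order $e+1$ in $y$, so $\bar b$ is also the lowest part of $\psi$. Denote by $\gamma(n_1,\dots,n_e)$ the coefficient of $x^{n_1}y\cdots x^{n_e}y$ in $\bar b$, and extend $\gamma$ linearly to sums of sequences. The function $\gamma$ is non-zero, since a non-zero Lie polynomial contains a Lyndon word.

\begin{proposition}\label{prop:shuffle}
If $u\in\hkrv_2^{(k)}$, then $\gamma$ vanishes on the shuffle product of any two non-empty sequences of total length $e$, one of which has length at most $k$.
\end{proposition}

\begin{proof}
Let $\frakt_4=\lie_3\rtimes\frakt_3$ act on $\K\langle x_1,x_2,x_3\rangle$, with $\lie_3$ acting by left multiplication and $\frakt_3$ by derivations. By \eqref{eq:components},
\begin{equation*}
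(\psi_{1,2,3})_2=\psi(t_{12}+x_1,t_{23}+x_3)\cdot1.
\end{equation*}
Together with \eqref{eq:second}, this shows that the part of $G_2$ of total degree $e$ in $x_2,x_3$ is
\begin{equation}\label{eq:lowest}
\bar b(x_1,x_2+x_3)-\bar b(x_1,x_2)-\bar b(S,S')\cdot1.
\end{equation}
Here $S$ is left multiplication by $x_1$ plus the derivation $x_2\mapsto[x_2,x_1]$. The operator $S'$ is left multiplication by $x_3$ plus the derivation $x_2\mapsto[x_2,x_3]$, $x_3\mapsto[x_3,x_2]$. Generators which are not listed are sent to zero.

For $l=(l_1,\dots,l_s)$ and $m=(m_1,\dots,m_{e-s})$ consider the word
\begin{equation*}
(l\,|\,m)=x_1^{l_1}x_2\cdots x_1^{l_s}x_2\,x_1^{m_1}x_3\cdots x_1^{m_{e-s}}x_3,
\end{equation*}
and use the same notation for shorter sequences. Write $l'=(l_1,\dots,l_{s-1})$ and $m'=(m_2,m_3,\dots)$. If $m$ is empty, the transposes of $S$ and $S'$ both kill $(l\,|\,m)$. If $m_1>0$, the transpose of $S$ lowers $m_1$ by one, and that of $S'$ gives zero. If $m_1=0$, the transpose of $S$ gives zero, and that of $S'$ gives
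\begin{equation*}
(l\,|\,m')-(l'\,|\,l_s,m'),
\end{equation*}
the second term being absent for $s=0$. Up to sign, this is the recursion defining the shuffle product. Hence, for non-empty $m$, the coefficient of $(l\,|\,m)$ in $\bar b(S,S')\cdot1$ is $(-1)^s\gamma(m_1,\tilde l\sh m')$, where $\tilde l$ is $l$ reversed.

By Theorem \ref{thm:pentagon}, the expression \eqref{eq:lowest} has order at least $k+1$ in $x_2$. Therefore
\begin{equation*}
\gamma(m_1,\tilde l\sh m')=(-1)^s\gamma(l,m)\qquad\text{for }0\leq s\leq k\text{ and }m\text{ non-empty}.
\end{equation*}
For $1\leq s\leq k$, split $\tilde l\sh m$ according to whether the first entry is $m_1$ or $l_s$. The last identity, applied to $(l\,|\,m)$ and to $(l'\,|\,l_s,m)$, gives $\gamma(\tilde l\sh m)=\big((-1)^s+(-1)^{s-1}\big)\gamma(l,m)=0$.
\end{proof}

The usual parity argument for the linearized double shuffle equations (see \cite{IKZ}) now applies.

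\begin{corollary}\label{cor:symmetric}
For $u\in\hkrv_2^{(k)}$, the polynomial $\psi_{xy}-\psi_{zy}$ has order at least $2k+2$ in its second variable.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:S3} we may replace $u$ with $u-(xz)u$. We then have $\psi_{zy}=-\psi_{xy}$, and must show that $u$ has depth at least $2k+2$. Suppose that $u\neq0$ has depth $e\leq2k+1$. The lowest part of $\psi_{zy}(x,y)=b(-x-y,y)$ is $(-1)^{N-e}\bar b$. So $N-e$ is odd.

By Proposition \ref{prop:shuffle}, $\gamma$ vanishes on all proper shuffles. By Ree's theorem \cite{Reutenauer} it is the coefficient function of a Lie polynomial of degree $e$, so reversing its argument multiplies it by $(-1)^{e-1}$. On the other hand, reversing words multiplies $\bar b$ by $(-1)^{N-1}$. Moreover, by Lemma \ref{lem:cyclic}, the coefficient of $x^{n_0}yx^{n_1}\cdots yx^{n_e}$ in $\bar b$ is invariant under cyclic permutations of $(n_0,\dots,n_e)$. These two facts give $\gamma(n_e,\dots,n_1)=(-1)^{N-1}\gamma(n_1,\dots,n_e)$. Thus $N-e$ is even, a contradiction.
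\end{proof}

\subsection{Reduction modulo two}
It remains to prove part (1) of Theorem \ref{thm:main}, for which we may take $\K=\mathbb{Q}$. We use the coordinates of \cite{OpenAI}. The substitution
\begin{equation*}
A=x^2,\qquad B=y,\qquad C=[x,y]
\end{equation*}
embeds the free associative algebra $R=\Ft\langle A,B,C\rangle$ into $\Ft\langle x,y\rangle$. Every Lie polynomial $\psi(x,y)$ over $\Ft$ of weight at least two equals $\Psi(x^2,y,[x,y])$ for a unique Lie polynomial $\Psi(A,B,C)$ \cite[Lemma 2.1]{W}. The letters $A,B,C$ have weights $2,1,2$.

By Lazard elimination, the elements $g_i=\ad_C^iB$, $i\geq0$, freely generate the ideal of $B$ in the free Lie algebra on $B,C$. Let $\frakg_{N,r}$ be the space of Lie polynomials in $g_1,g_2,\dots$ of weight $N$ and of degree $r$ in $B$. Since $g_i$ has weight $2i+1$, Brown's theorem \cite{Brown} gives
\begin{equation}\label{eq:brown}
\dim_{\mathbb{Q}}(\grt_1)_N\geq\sum_r\dim_{\Ft}\frakg_{N,r}.
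\end{equation}

We need two lemmas. The first is a truncated form of \cite[Proposition 3.2]{W}. We derive it from Willwacher's representation of $\frakt_4$ in the appendix.

\begin{lemma}\label{lem:reconstruction}
Let $\psi$ be a Lie polynomial of weight $N\geq3$ with integer coefficients which solves the pentagon equation to order $k$. Let $\Psi(A,B,C)$ correspond to its reduction modulo two. Suppose that $\Psi$ has order at least $r$ in $B$, and let $\chi$ be its part of degree $r$ in $B$. If $\chi(0,B,C)=0$, then $\chi$ has order at least $k+1$ in $A$.
\end{lemma}

The second is \cite[Proposition 3]{ES}, which follows \cite{OpenAI,W}, with its symmetry assumption removed. We repeat their argument in the form we need.

\begin{lemma}\label{lem:image}
Let $\Psi,\Psi'$ be Lie polynomials over $\Ft$ of weight $N\geq3$ with
\begin{equation*}
\Psi(x^2,y,[x,y])=\Psi'(y^2,x,[x,y]).
\end{equation*}
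Let $f$ be the part of $\Psi(0,B,C)$ of degree $r$ in $B$. If $\Psi'$ has order at least $r$ in $B$, then $f\in\frakg_{N,r}$. If $\Psi'$ has order at least $r+1$ in $B$, then $f=0$.
\end{lemma}

\begin{proof}
Write $f=\tilde f(g_0,g_1,\dots)$. Let $U$ be the enveloping algebra of $\Ft C\ltimes\lie(\zeta,g_0,g_1,\dots)$, where $[C,\zeta]=0$ and $[C,g_i]=g_{i+1}$. On $U[\varepsilon]/(\varepsilon^2)$, let $x$ act as $\partial_\varepsilon$, and let $y$ act as left multiplication by $g_0+\zeta+\varepsilon C$. Then $x^2$ acts as zero, $[x,y]$ as $C$, and $y^2$ as $(g_0+\zeta)^2+\varepsilon g_1$. Hence
\begin{equation*}
\Psi(0,g_0+\zeta,C)=\Psi'\big((g_0+\zeta)^2+\varepsilon g_1,\partial_\varepsilon,C\big)(1)\big|_{\varepsilon=0}.
\end{equation*}
Give each $g_i$ degree $1$, give $\varepsilon$ degree $-1$, and give $\zeta$ and $C$ degree $0$. None of the arguments of $\Psi'$ lowers this degree, and the second one raises it. So every monomial on the right contains at least $r$, respectively $r+1$, letters $g_i$. The part of the left hand side with exactly $r$ letters from $\{\zeta,g_0,g_1,\dots\}$ is $\tilde f(g_0+\zeta,g_1,\dots)$. In the first case it cannot involve $\zeta$, so $\tilde f$ does not involve $g_0$. In the second case it vanishes.
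\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Weights one and two are clear, so let $3\leq N\leq4k+4$. The elements of $\hkrv_2^{(k)}$ of weight $N$ with integer coefficients form a saturated lattice. Its reduction $\mv$ modulo two is therefore a space of solutions of \eqref{eq:special} over $\Ft$, of dimension $\dim(\hkrv_2^{(k)})_N$. It is stable under $S_3$ by Proposition \ref{prop:S3}. In the same way $(\grt_1)_N$ gives a subspace $\mv_0\subset\mv$ of dimension $\dim(\grt_1)_N$, fixed by $S_3$. We must show that $\mv=\mv_0$.

For $u\in\mv$ write
\begin{equation*}
a_\ell+a_{\ell'}=\Psi_{\ell\ell'}(\ell^2,\ell',C),
\end{equation*}
noting that $C=[x,y]=[y,z]=[z,x]$. Let $\mv^r$ be the subspace on which all six $\Psi_{\ell\ell'}$ have order at least $r$ in $B$. This is a finite $S_3$-stable filtration of $\mv=\mv^0$. For $u\in\mv^r$, let $\chi_{\ell\ell'}$ be the part of $\Psi_{\ell\ell'}$ of degree $r$ in $B$, and put $f_{\ell\ell'}=\chi_{\ell\ell'}(0,B,C)$. Lemma \ref{lem:image}, applied to $\Psi_{\ell\ell'}$ and $\Psi_{\ell'\ell}$, shows that $f_{\ell\ell'}\in\frakg_{N,r}$. We proceed in four steps.

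\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The element $f_{\ell\ell'}$ depends only on $\ell$.} For $r=0$ it is zero. For $r\geq1$, it is part of the component of $\psi_{\ell\ell'}$ of degree $(N-r)/2\leq2k+1$ in the first variable. By Corollary \ref{cor:symmetric}, these components agree for $\psi_{yx}$ and $\psi_{yz}$. So $f_{yx}=f_{yz}$, and the other cases follow by symmetry. We write $f_\ell$ for the common value.

\item \emph{If $f_x=f_z=0$, then $\chi_{xy}=\chi_{zy}=0$ and $f_y=0$.} Put $p=a_x+a_y$ and $q=a_z+a_y$. By \eqref{eq:special}, $[x,p]=[z,q]$. Applying $\ad_y=\ad_x+\ad_z$ to this element gives
\begin{equation}\label{eq:squares}
[x^2,p]=[z^2,q]+[y,[z,q]].
\end{equation}
We read this equation in $R$. With $A'=A+C$ we have $z^2=A'+B^2$. So $p$ and $q$ have order at least $r$ in $B$, and their parts of degree $r$ are
\begin{equation*}
\chi=\chi_{xy}(A,B,C),\qquad\chi'=\chi_{zy}(A',B,C).
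\end{equation*}
The derivation $\ad_x$ sends $A,B,C$ to $0,C,[A,B]$. Up to terms which raise the degree in $B$, the derivation $\ad_z=\ad_x+\ad_B$ is therefore the derivation $\partial$ with $\partial B=C$ and $\partial A=\partial C=0$. The part of \eqref{eq:squares} of degree $r$ in $B$ is thus
\begin{equation}\label{eq:key}
[A,\chi]=[A',\chi']+[B,\partial\chi'].
\end{equation}
By Proposition \ref{prop:S3} and Lemma \ref{lem:reconstruction}, $\chi$ lies in the $(k+1)$-st power of the two-sided ideal $(A)$, and $\chi'$ in the $(k+1)$-st power of $(A')$. The latter is stable under $\partial$.

Now regard $R$ as the free algebra on $A,A',B$. By \eqref{eq:key}, every monomial of $[A,\chi]$ contains at least $k+2$ letters $A$, at least $k+1$ letters $A'$, and $r$ letters $B$. If $r=0$, the last term of \eqref{eq:key} is absent, and there are at least $k+2$ letters $A'$. In both cases the monomial has weight at least $4k+7$. But $[A,\chi]$ has weight $N+2\leq4k+6$, so it vanishes. Then $\chi$ is a polynomial in $A$. Being a Lie polynomial of weight at least three, it is zero. By symmetry $\chi_{zy}=0$ as well. Finally, $\Psi_{xy}$ now has order at least $r+1$ in $B$, so $f_y=f_{yx}=0$ by Lemma \ref{lem:image}.

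\item \emph{The $S_3$-equivariant map
\begin{equation*}
\mv^r/\mv^{r+1}\longrightarrow\frakg_{N,r}^{\oplus3},\qquad u\longmapsto(f_x,f_y,f_z),
\end{equation*}
is injective, and it sends $\mv_0\cap\mv^r$ onto the diagonal.} If all $f_\ell$ vanish, then by (ii) and symmetry so do all six $\chi_{\ell\ell'}$. This is injectivity. Since $S_3$ fixes $\mv_0$, the image of $\mv_0\cap\mv^r$ lies in the diagonal. Summing dimensions over $r$ and comparing with \eqref{eq:brown}, we see that it is the whole diagonal for every $r$.

\item \emph{The image of this map is the diagonal.} Let $(f_x,f_y,f_z)$ be in the image and put $f=f_x+f_y$. Adding its transform under $(xy)$ gives $(f,f,0)$. Adding $(f,f,f)$, which is in the image by (iii), gives $(0,0,f)$. By (ii) and symmetry, $f=0$. In the same way $f_y=f_z$.
\end{enumerate}

By (iii) and (iv), $\mv_0$ and $\mv$ have the same associated graded space. Hence $\mv=\mv_0$.
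\end{proof}

\begin{remark}
The term $\delta Y$ in \eqref{eq:TOP} is essential for such a bound. The spaces $\krv_2^{(k)}$ have intersection $\K t$. However, $\ad_{\sigma_3}^k\sigma_5$ is non-zero by \cite{Brown} and has depth at least $k+1$. By Corollary \ref{cor:depth} it lies in $\krv_2^{(k)}$, and its weight is $3k+5\leq4k+4$.
\end{remark}

\begin{remark}\label{rem:end}
The assumption $N\leq4k+4$ enters only in steps (i) and (ii). In larger weights, equation \eqref{eq:key} has non-zero solutions which Lemma \ref{lem:reconstruction} does not exclude. For $r=0$, any special derivation in the letters $A,A'$ of degree at least $k+2$ in each of them is an example. To prove \eqref{eq:AT} along these lines, one would have to show that such solutions are never leading terms of elements of $\hkrv_2$. We do not know how to do this.
\end{remark}

\appendix
\section{A representation of $\frakt_4$ in characteristic two}

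We prove Lemma \ref{lem:reconstruction}. Write $L_w$ for left multiplication by $w\in R$, and define derivations of $R$ by
\begin{equation*}
E:(A,B,C)\mapsto([A,B],0,[A,B]),\qquad T:(A,B,C)\mapsto(0,[C,B],[A,B^2]).
\end{equation*}
Put $H=L_A+L_C+T$. By \cite[Lemma 3.1]{W}, the following formulas define a representation $\rho$ of the Lie algebra $\frakt_4$ over $\Ft$ on $R\otimes\Ft[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$:
\begin{align*}
\rho(t_{12})&=\varepsilon,&\rho(t_{13})&=\varepsilon+\eta+L_A(\partial_\varepsilon+\partial_\eta),\\
\rho(t_{23})&=L_A\partial_\varepsilon,&\rho(t_{24})&=E+H(\partial_\varepsilon+\partial_\eta)+L_{[A,B]}\partial_\varepsilon\partial_\eta,\\
\rho(t_{34})&=L_B+L_C\partial_\eta,&\rho(t_{14})&=\eta+E+L_B+H\partial_\varepsilon+T\partial_\eta+L_{[A,B]}\partial_\varepsilon\partial_\eta.
\end{align*}
For each pair of arguments $(v,w)$ in \eqref{eq:pentagon}, the operators $\rho(v)^2$, $\rho(w)$ and $\rho([v,w])$ preserve $R$. Their restrictions, computed in the proof of \cite[Proposition 3.2]{W}, are
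\begin{equation*}
\begin{array}{c|ccc}
(v,w)&\rho(v)^2&\rho(w)&\rho([v,w])\\\hline
(t_{23},t_{34})&0&L_B&0\\
(t_{13}+t_{23},t_{34})&L_A&L_B&L_C\\
(t_{12}+t_{13},t_{24}+t_{34})&L_A&E+L_B&L_A+T\\
(t_{12},t_{23}+t_{24})&0&E&L_C+T\\
(t_{12},t_{23})&0&0&L_A.
\end{array}
\end{equation*}
The first and last rows contribute nothing to $P_\psi$, since $N\geq3$. In the third row $L_A$ may be dropped, since it commutes with $E+L_B$ and with $T$. Writing $\Psi_0(B,C)=\Psi(0,B,C)$, we obtain
\begin{equation}\label{eq:defect}
\rho\big(P_\psi(1,2,3,4)\big)(1)=\Psi+\Psi_0(E+L_B,T)(1)+\Psi_0(E,L_C+T)(1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:reconstruction}]
Over $\mathbb{Z}$, the kernel of forgetting strand $3$ is the Lie subring generated by $t_{13},t_{23},t_{34}$. So $P_\psi(1,2,3,4)$ is an integral Lie polynomial in these three elements. They are free generators over $\mathbb{Q}$, so by assumption this polynomial has order at least $k+1$ in $t_{23}$.

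The operators $\rho(t_{13})$, $\rho(t_{23})$ and $\rho(t_{34})$ are matrices of left multiplications by elements of $R$, and the entries of $\rho(t_{23})$ are multiples of $A$. Hence the left hand side of \eqref{eq:defect} has order at least $k+1$ in $A$.

If $\chi(0,B,C)=0$, then $\Psi_0$ has order at least $r+1$ in $B$. The operators $E$ and $E+L_B$ raise the degree in $B$, while $T$ and $L_C+T$ do not lower it. The last two terms of \eqref{eq:defect} therefore have order at least $r+1$ in $B$. So the part of \eqref{eq:defect} of degree $r$ in $B$ is $\chi$, which consequently has order at least $k+1$ in $A$.
\end{proof}

\end{document}
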